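# Structural and electronic properties of sodium silicate glasses on arbitrary networks from a self-consistent bond-orbital theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Ab initio* simulations of small sodium silicate samples show short Si–NBO bonds, long Si–BO bonds, a reduced band gap and a "non-localized" effect of sodium on the network charges. We prove these properties, in a self-consistent bond-orbital model, for networks of any size, ring structure and soda content, and we determine the sign and the range of the non-localized effect. Each added Na₂O unit gives electrons to every atom connected to it and lengthens every Si–NBO bond already present in that part of the network. The charge sent beyond a given distance obeys an explicit exponential bound, which is optimal up to a constant factor. The gap falls by an amount that stays finite at vanishing soda content. The sign of the charge transfer is unchanged, at all distances, when weak hopping between bonds is restored. With one simple parameter set, the mean Si–BO and Si–NBO lengths differ by 0.050 to 0.068 Å in every network of Q₂, Q₃ and Q₄ units between the tetrasilicate and the disilicate compositions.

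## I. INTRODUCTION

Sodium oxide modifies silica by turning bridging oxygens (BO) into pairs of non-bridging oxygens (NBO). The resulting tetrahedra are denoted Q$_n$, where $n$ counts their BO. The interpretation of NMR, Raman and photoelectron spectra relies on the idea that each Q$_n$ species has properties of its own. It is therefore important to know in which direction, and how far, a broken bridge affects the rest of the glass.

Ispas, Benoit, Jund and Jullien [1] studied two 90-atom samples of Na₂Si₄O₉ (NS4) by Car-Parrinello dynamics. They obtained Si–BO and Si–NBO lengths of 1.65 and 1.58 Å, a gap about 2.2 eV below that of silica, and Si charges decreasing from Q₄ to Q₂. They also inferred a highly non-localized effect of sodium on the charges, an effect previously discussed for clusters [2].

Later work has treated several compositions with a few hundred atoms [3–5], used hybrid functionals [6], and introduced machine-learning potentials [7]. It shows that both mean bond lengths grow with the soda content [4,5], while the charge of a given Q$_n$ species depends only weakly on it [5]. Charge delocalization has also been invoked to explain Raman shifts [8]. These findings are averages over particular samples. They do not tell which trends hold for every atom of every network, nor what the range of the effect is.

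The closest general statements are the following. Gutmann's rules [9] assert empirically that bonds lengthen and shorten alternately away from a perturbed site. The bond-valence model describes such changes by Kirchhoff-like equations with fixed atomic valences [10]. Coulson and Longuet-Higgins proved a sign rule for the linear response of alternant hydrocarbons, without self-consistency [11]. For self-consistent tight-binding models, Thomas proved exponential upper bounds on the response under a stability assumption [12]. Such bounds give neither a sign nor a lower bound.

In this article we obtain atom-by-atom inequalities for the full, nonlinear effect of breaking a bridge, on networks with arbitrary rings. To our knowledge they are new. They are exact results for a tight-binding model, not for the Kohn-Sham equations, and no simulation is reported.

The model is defined in Sec. II. The structure is treated in Sec. III A and the electronic properties in Sec. III B. Section III C compares the results with published data, and Sec. IV concludes.

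## II. MODEL DETAILS

We consider a finite network, possibly with periodic boundaries. Each Si is bonded to four oxygens, and each oxygen to one or two Si. The indices $i,j$ denote silicons, $o$ an oxygen, and $a$ an atom of either kind.

Following Harrison [13], a bond $b=(i,o)$ holds two electrons in a combination of a Si hybrid and an O orbital, coupled by a hopping term $t_b$. The remaining oxygen orbitals are filled lone pairs. If $x_b$ electrons of the bond sit on the silicon, the hopping energy is $-2t_b\sqrt{x_b(2-x_b)}$. The numbers of electrons in excess of Si⁴⁺ and O²⁻ are

$$N_i=\sum_{b\ni i}x_b,\qquad N_o=-\sum_{b\ni o}x_b .$$

With an effective on-site repulsion $U_a>0$, the energy is

$$E=\sum_a\left(e_aN_a+\tfrac12U_aN_a^2\right)+\sum_b f_b(x_b). \tag{1}$$

This is a nonlinear, on-site relative of the split-charge model [14].

We take $t_b\propto d_b^{-2}$ and a repulsion proportional to $d_b^{-m}$, with $m>4$. Minimizing over the length $d_b$ gives

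$$f_b(x)=-B_b\,[x(2-x)]^{\sigma},\qquad d_b(x)\propto[x(2-x)]^{-1/(2m-4)}, \tag{2}$$

where $B_b>0$ and $\sigma=m/(2m-4)<1$. Rigid bonds correspond to $\sigma=1/2$ and $B_b=2t_b$. The function $d_b$ is convex, and it decreases for $x<1$.

We have $f_b''\ge2\sigma B_b$, and $f_b'$ diverges at $0$ and $2$. Hence $E$ has a unique minimum, with $0<x_b<2$, determined by

$$f_b'(x_b)=\epsilon_o-\epsilon_i,\qquad \epsilon_a=e_a+U_aN_a . \tag{3}$$

The $\epsilon_a$ are the self-consistent levels. We assume $e_i+U_i>e_o-U_o$ on each bond. This ensures $x_b<1$, since $x_b\ge1$ would give $e_o-U_o\ge\epsilon_o\ge\epsilon_i\ge e_i+U_i$. The parameters may otherwise vary freely from site to site and from bond to bond. We call them *uniform* when they depend only on the chemical species.

Adding Na₂O *breaks a bridge*: a BO with bonds $b,b'$ is replaced by two NBO, each of which keeps one bond and the parameters of the BO. The sodium is fully ionized. Each Na⁺ is assumed to replace the missing Si neighbour in the Madelung potential of an NBO. Long-range electric fields and bond angles enter only through the fixed parameters.

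We shall repeatedly compare two solutions of Eq. (3). Let $u_a$ be the change of $\epsilon_a$ when a bridge is broken, each new NBO being compared with the former BO. With $C_a=1/U_a$, the electron gain is $\delta N_a=C_au_a$. By the mean value theorem,

$$\delta x_b=\kappa_b(u_o-u_i),\qquad 0<\kappa_b\le\kappa_+\equiv\max_b\frac1{2\sigma B_b}.$$

Inserting this in the definition of $N_a$ gives

$$(Mu)_a\equiv C_au_a+\sum_{b=(a,a')}\kappa_b\,(u_a-u_{a'})=s_a . \tag{4}$$

The source $s$ vanishes except on the two new NBO. On the one that keeps the bond $b$, it equals the former value of $x_{b'}$ and is thus positive. Equation (4) involves no linearization, since the $\kappa_b$ depend on both solutions. We use the standard discrete maximum principle.

**Lemma 1.** *If $Mu=s$, then $\max|u_a|\le\max U_a|s_a|$. If $s\ge0$, then $u>0$ on each connected component containing a source, and $u=0$ on the others. Moreover $M_{aa}u_a\ge s_a+\kappa_bu_{a'}$ for each bond $b=(a,a')$.*

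*Proof.* At a maximum of $u$, Eq. (4) gives $C_au_a\le s_a$. At a minimum it gives $C_au_a\ge s_a$. Applied to each component, this proves the first bound, and $u\ge0$ when $s\ge0$. The last inequality follows by dropping non-negative terms in Eq. (4). It propagates strict positivity from a source along any path. ∎

## III. RESULTS AND DISCUSSION

### A. Structure

#### 1. Effect of one Na₂O unit

We call *affected* the atoms connected to at least one of the two new NBO. The others do not change. For an affected atom, $r(a)$ is the number of bonds to the nearest new NBO. It is even for O and odd for Si, so each bond joins some distance $r$ to $r+1$. These bonds form the shell $r$, and

$$T_r=\sum_{r(a)>r}\delta N_a$$

is the number of electrons sent beyond it.

**Result 1.** *Break any bridge of any network. In the affected part:*

*(a) every atom gains electrons;*

*(b) every pre-existing Si–NBO bond lengthens;*

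*(c) the sum $x_b+x_{b'}$ decreases on every remaining bridge;*

*(d) the total change of $x$ on a non-empty shell alternates in sign, and its magnitude decreases strictly with $r$:*

$$\sum_{b\in{\rm shell}\ r}\delta x_b=(-1)^r\,T_r,\qquad T_r>0. \tag{5}$$

*Proof.* Statement (a) is Lemma 1 applied to Eq. (4). On a pre-existing oxygen, $\sum_b\delta x_b=-\delta N_o<0$, which gives (b) and (c). For (d), sum $\delta N_a$ over $r(a)>r$. Bonds inside this set cancel. A bond of shell $r$ contributes $+\delta x_b$ if its outer atom is Si, that is for even $r$, and $-\delta x_b$ otherwise. By (a), $T_r$ is positive and strictly decreasing. ∎

Since a larger $x_b$ means a shorter bond, Eq. (5) is a form of Gutmann's rule that remains exact in the presence of rings and disorder.

The assumption on the Madelung potential can be relaxed here. If sodium lowers $e_o$ on the new NBO by $V\ge0$, the sources become $x_{b'}-V/U_o$. Result 1 holds as long as both remain positive.

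#### 2. First neighbour distances

For uniform parameters, all fully connected networks have the same solution $x_b=x_0$, given by

$$f'(x_0)+(4U_{\rm Si}+2U_{\rm O})x_0=e_{\rm O}-e_{\rm Si}.$$

This is the silica reference, with bond length $d_0$.

**Result 2.** *Take uniform parameters and a connected network containing at least one NBO.*

*(a) Every Si–NBO bond is shorter than $d_0$.*

*(b) On every bridge, the mean of the two Si–BO lengths exceeds $d_0$.*

*(c) Within a tetrahedron, every NBO is closer to the Si, and more negative, than every BO.*

*Proof.* Measure $u$ and $\delta x$ from the silica values. Equation (4) then holds with $s=x_0$ on every NBO and $s=0$ elsewhere, so $u>0$. Let $u^*=\max u$. Equation (4), written first on the silicons and then on the BO, gives

$$u_a\le\theta u^*\quad\text{on all Si and BO},\qquad\theta=\frac{4\kappa_+}{C_{\rm Si}+4\kappa_+}<1. \tag{6}$$

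The maximum is therefore reached on an NBO, whose bond has $\delta x=\kappa_b(u^*-u_i)>0$. On any NBO we have $\delta x=x_0-C_{\rm O}u_o$, and this is smallest where $u_o=u^*$. This proves (a).

On a bridge, $\delta x_b+\delta x_{b'}=-C_{\rm O}u_o<0$. Since $d(x)$ is convex and decreasing, (b) follows.

For (c), write Eq. (3) as

$$f'(x_b)+U_{\rm O}x_b=e_{\rm O}-\epsilon_i-U_{\rm O}x_{b'}, \tag{7}$$

where the last term is absent for an NBO. The left side increases with $x_b$, so on a given Si the NBO has the larger $x_b$. By Eq. (3), it also has the larger $\epsilon_o$ and the larger $N_o$. ∎

#### 3. Q-species

Start from any silica network, with arbitrary parameters, and let $E(S)$ be the minimum of Eq. (1) when the set $S$ of bridges is broken.

**Result 3.** *(a) Let the bridges be broken independently with probability $P$. Then the mean Si charge of the Q$_n$ species increases with $n$ and does not increase with $P$. Its mean Si–NBO length decreases with $n$ and does not decrease with $P$.*

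*(b) Broken bridges never attract each other, at any separation and in any environment:*

$$E(S\cup S')+E(S\cap S')\ge E(S)+E(S'). \tag{8}$$

*Proof.* (a) Fix a silicon. To sample the network given that this silicon is a Q$_n$, order its four bridges at random and break the first $4-n$. Break each other bridge if an independent uniform number in $[0,1]$ is below $P$. Lowering $n$ or raising $P$ then only adds broken bridges. We apply Result 1 to the silicon and to its first NBO. All silicons are equally likely to be Q$_n$, so the inequalities survive the average over sites.

(b) We use the argument of Topkis [15]. On each Si, write

$$e_iN_i+\tfrac12U_iN_i^2=\max_{\epsilon_i}\left[\epsilon_iN_i-\frac{(\epsilon_i-e_i)^2}{2U_i}\right].$$

The resulting function is convex in $x$ and concave in $\epsilon$, and Eq. (3) gives its saddle point. Hence $E(S)=\max_\epsilon\Psi(\epsilon,S)$, with

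$$\Psi(\epsilon,S)=-\sum_i\frac{(\epsilon_i-e_i)^2}{2U_i}+\sum_{o\notin S}\Phi_o+\sum_{o\in S}\tilde\Phi_o .$$

Here $\Phi_o(\epsilon_i,\epsilon_j)$ and $\tilde\Phi_o(\epsilon_i,\epsilon_j)$ are the energies of an intact and of a broken bridge, minimized over its two bonds at fixed Si levels. Their derivatives with respect to $\epsilon_i$ are the corresponding values of $x_b$. They have three properties:

- $\tilde\Phi_o$ is a sum of one-variable functions.
- $\tilde\Phi_o-\Phi_o$ increases in both variables, by Eq. (7).
- $\partial_i\partial_j\Phi_o=U_o/[(f_b''+U_o)(f_{b'}''+U_o)-U_o^2]>0$.

Let $\epsilon$ and $\epsilon'$ be the maximizers for $S$ and $S'$, and let $\epsilon^+$ and $\epsilon^-$ be their sitewise maximum and minimum. We claim that

$$\Psi(\epsilon^+,S\cup S')+\Psi(\epsilon^-,S\cap S')\ge\Psi(\epsilon,S)+\Psi(\epsilon',S')$$

holds term by term. One-variable terms give equalities. Bridges in neither set obey the inequality by the third property. For a bridge in $S$ only,

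$$\tilde\Phi(\epsilon^+)-\tilde\Phi(\epsilon)=\tilde\Phi(\epsilon')-\tilde\Phi(\epsilon^-)\ge\Phi(\epsilon')-\Phi(\epsilon^-),$$

and the case of $S'$ is symmetric. Equation (8) follows. ∎

### B. Electronic properties

#### 1. Band gap

The highest occupied states of the model are lone pairs, at the energies $\epsilon_o$. The empty states are the antibonding levels

$$E_b^+=\tfrac12(\epsilon_i+\epsilon_o)+\sqrt{\tfrac14(\epsilon_i-\epsilon_o)^2+t_b^2}.$$

The gap is $G=\min_bE_b^+-\max_o\epsilon_o$, and $G_0$ is its value in silica. Empty Na levels, if added, could only reduce $G$.

**Result 4.** *For uniform parameters, every connected network containing both BO and NBO satisfies*

$$G_0-G\ \ge\ \frac{x_0\,C_{\rm Si}}{(C_{\rm O}+\kappa_+)(C_{\rm Si}+4\kappa_+)} . \tag{9}$$

*Proof.* In the notation of Result 2, the highest lone pair rises by $u^*$. Lemma 1, applied on an NBO, gives $u^*\ge x_0/(C_{\rm O}+\kappa_+)$.

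Any bridge has a bond with $x_b<x_0$, whose hopping is thus no larger than in silica. By Eq. (6), both levels of this bond rise by at most $\theta u^*$. Now $E_b^+$ increases with $\epsilon_i$, $\epsilon_o$ and $t_b$, and it follows a common shift of the two levels. It therefore rises by at most $\theta u^*$, and $G_0-G\ge(1-\theta)u^*$. ∎

The bound does not depend on the concentration, and it includes the relaxation of all charges and bond lengths.

#### 2. Atomic charges

Result 1(a) shows that the effect of sodium reaches every connected atom, always with the same sign. We now bound its range.

Let $\kappa_-\ge0$ be a lower bound on the $\kappa_b$. For even $r$, set $z_r=1$ and let $c_r$ be the smallest $C_a$ among oxygens. For odd $r$, set $z_r=3$ and let $c_r$ be the smallest $C_a$ among silicons. Define

$$\gamma_{-1}=1,\qquad\gamma_r=\frac{z_r\kappa_+}{z_r\kappa_++c_r+\kappa_-(1-\gamma_{r-1})}<1 . \tag{10}$$

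**Result 5.** *When a bridge with populations $x_b,x_{b'}$ is broken in any network,*

$$T_r\le(x_b+x_{b'})\,\gamma_0\gamma_1\cdots\gamma_r . \tag{11}$$

*Suppose that the parameters are uniform, that $\kappa_-=\kappa_+=\kappa$, and that there is no ring and no other NBO within $r+1$ bonds of the bridge. Then $T_r$ is at least the right side of Eq. (11) divided by $1+\kappa/c_{r+1}$.*

*Proof.* Define $h_a=1$ for $r(a)>r$, and $h_a=\gamma_k\gamma_{k+1}\cdots\gamma_r$ for $r(a)=k\le r$. An atom at distance $k$ has at most $z_k$ outward bonds and, if $k\ge1$, at least one inward bond. For $k\le r$ we thus have

$$(Mh)_a\ge h_a\left[c_k+\kappa_-(1-\gamma_{k-1})-z_k\kappa_+(\gamma_k^{-1}-1)\right]=0 .$$

For $k>r$, $h$ is maximal and $(Mh)_a\ge C_a$. Since $M$ is symmetric and $u>0$,

$$(x_b+x_{b'})\,\gamma_0\cdots\gamma_r=\sum_as_ah_a=\sum_au_a(Mh)_a\ge T_r .$$

Under the additional hypotheses, $(Mh)_a$ equals $0$ for $k\le r$, $C_a+\kappa(1-\gamma_r)$ for $k=r+1$, and $C_a$ beyond. The last sum is then at most $(1+\kappa/c_{r+1})T_r$. ∎

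The case of constant $\kappa$ is the limit $m\to4$ considered in Sec. III C. In that case no ring structure or arrangement of NBO gives a slower decay than the ring-free silica network.

#### 3. Hopping between bonds

So far each electron pair has been confined to one bond. The other matrix elements of a tight-binding Hamiltonian (Si $s$–$p$ splitting, π bonding, O–O hopping) broaden the levels into bands and produce interference around rings. Their contributions to the charges have no fixed sign. Continuity in their strength would preserve Result 1(a) only out to a finite distance, because the gain $\delta N_a$ is exponentially small. We now show that it is preserved everywhere.

We take rigid bonds and the Hamiltonian $H=H_0(\epsilon)+W$, where $H_0$ consists of the $2\times2$ bond blocks and the lone pairs. The $N_a$ are now computed from the states of $H$ below a Fermi level $\mu$, and $\epsilon_a=e_a+U_aN_a$ as before. We assume the following.

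1. The $U_a$ and $t_b$ lie between fixed positive bounds, and the $e_a$ are bounded.
2. For $W=0$, both before and after the breaking, the occupied levels lie below $\mu-2g$ and the empty ones above $\mu+2g$, with $g>0$.
3. In both networks, $W$ is Hermitian, has norm at most $w$, and connects only atoms at most $R$ bonds apart. Breaking the bridge changes only elements involving an atom within $R$ bonds of it.

**Result 6.** *There are positive constants $w_0$, $A$ and $\Lambda$, depending only on $g$, $R$ and the bounds in assumption 1, with the following property. For $w<w_0$, each network has a unique self-consistent solution whose levels lie within $g$ of those at $W=0$, and*

$$\delta N_a\ge A\,\Lambda^{-r(a)}>0$$

*on every affected atom.*

The proof rests on an extension of Lemma 1 to couplings of either sign. We write $|a-a'|$ for the distance in bonds.

**Lemma 2.** *On a connected network, let $\Lambda\ge2\max_aM_{aa}/\min_b\kappa_b$, and let the real matrix $K$ satisfy*

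$$\sum_{a'}|K_{aa'}|\,\Lambda^{|a-a'|}\le C_a/2\quad\text{for all }a. \tag{12}$$

*If $(M-K)u=s$ with $s\ge0$ and $s\ne0$, then $u>0$ and $u_{a'}\le\Lambda u_a$ for all neighbours $a,a'$.*

*Proof.* For $0\le\tau\le1$ the matrix $M-\tau K$ is strictly diagonally dominant, so $u(\tau)=(M-\tau K)^{-1}s$ is continuous. Let $J$ be the set of $\tau$ for which $u\ge0$ and $u_{a'}\le\Lambda u_a$ for all neighbours. This set is closed, and it contains $0$ by Lemma 1.

Take $\tau\in J$. No $u_a$ vanishes, since otherwise all would. Also $u_{a'}\le\Lambda^{|a-a'|}u_a$ for all pairs, so Eq. (12) gives $|(Ku)_a|\le C_au_a/2$. For a bond $b=(a,a')$, the equation at $a$ then yields

$$\kappa_bu_{a'}\le M_{aa}u_a+|(Ku)_a|\le\tfrac32M_{aa}u_a .$$

Hence $u_{a'}\le\frac34\Lambda u_a$. All the inequalities defining $J$ are thus strict, so $J$ is also open in $[0,1]$ and contains $1$. ∎

*Proof of Result 6.* All constants below are independent of the network.

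We first expand the charges. For levels within $g$ of either $W=0$ solution, a fixed contour encloses the occupied spectrum of $H_0$ and stays at distance at least $g$ from the whole spectrum. With $\mathcal G=(z-H_0)^{-1}$,

$$N_a=N_a^{(0)}(\epsilon)+\sum_{k\ge1}Y_{a,k}(\epsilon),\qquad Y_{a,k}=\frac1{\pi \mathrm i}\oint{\rm Tr}_a\left[\mathcal G(W\mathcal G)^k\right]dz .$$

Here $N^{(0)}$ is the bond-orbital expression, and ${\rm Tr}_a$ runs over the orbitals of atom $a$.

Put $\eta=2w/g$ and $\ell=2R+2$. Since $\mathcal G$ has a range of one bond, $Y_{a,k}$ depends only on levels within $\ell k$ bonds of $a$. It is the same function in both networks if $r(a)>\ell k$. The resolvent identity and $k+1\le2^k$ give

$$|Y_{a,k}|\le c\,\eta^k,\qquad|Y_{a,k}(\epsilon')-Y_{a,k}(\epsilon)|\le c\,\eta^k\max_{|a'-a|\le\ell k}|\epsilon'_{a'}-\epsilon_{a'}| . \tag{13}$$

Next we solve the self-consistency condition. Let $Y_a=\sum_kY_{a,k}$, and let $\epsilon[v]$ be the solution of Eq. (3) with $e_a$ replaced by $e_a+U_av_a$. The difference of two such solutions obeys Eq. (4) with source $v-v'$. By Lemma 1, $\epsilon[v]$ is Lipschitz in the maximum norm, with constant $\max U_a$. For small $\eta$, the map $\epsilon\mapsto\epsilon[Y(\epsilon)]$ is therefore a contraction of the ball of radius $g$. Its fixed point is the required solution.

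Finally, let $\epsilon$ and $\epsilon'=\epsilon+u$ be the solutions before and after the breaking. Subtracting their equations gives

$$Mu=s+\left[Y^{\rm new}(\epsilon')-Y^{\rm new}(\epsilon)\right]+\left[Y^{\rm new}(\epsilon)-Y^{\rm old}(\epsilon)\right]. \tag{14}$$

The levels are bounded, so the $\kappa_b$ and the two sources lie between positive constants. This allows $\Lambda$ to be fixed. Both brackets are $O(\eta)$, so for small $\eta$ Lemma 1 gives $u\ge u_0>0$ on the two new NBO, with $u_0$ a constant.

Consider the terms of order $k$ at the atom $a$. By Eq. (13), the term in the first bracket is a multiple of some $u_{a'}$ with $|a'-a|\le\ell k$, with coefficient at most $c\eta^k$ in modulus. The term in the second bracket vanishes unless a new NBO $a'$ lies within $\ell k$ bonds. It is then a multiple of that $u_{a'}$, with coefficient at most $2c\eta^k/u_0$ in modulus.

Equation (14) thus reads $(M-K)u=s$, with

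$$\sum_{a'}|K_{aa'}|\Lambda^{|a-a'|}\le c\left(1+\frac2{u_0}\right)\sum_{k\ge1}(\eta\Lambda^{\ell})^k .$$

For small $\eta$ this satisfies Eq. (12). Lemma 2, applied to each affected component, gives $u_a\ge u_0\Lambda^{-r(a)}$, and $\delta N_a=C_au_a$. ∎

We have not shown that $w_0$ is as large as the inter-bond couplings of a real silicate.

### C. Comparison with *ab initio* data

#### 1. Bounds for one parameter set

We return to Eq. (1), with uniform parameters, and take the limit $m\to4$, which is Harrison's repulsion [13]. Then $\kappa_b=1/2B$ and Eq. (4) is linear. Its solution lies in $0<x<1$, as seen below, and is therefore the limit of the minimizers for $m>4$.

We choose round values:

- $x_0=0.4$, which gives the Si charge $+2.4$ of the BKS potential [16];
- $d_0=1.64$ Å, the silica value of Ref. [5];
- $t=8$ eV in silica, close to Harrison's estimate, so that $B=t/\sqrt{x_0(2-x_0)}=10$ eV;
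- $C_{\rm Si}=C_{\rm O}=0.15$ eV⁻¹, which reproduces the 2.0 eV shift between the NBO and BO $2p$ levels of Ref. [1].

We measure $u$ from silica, in eV. Eliminating the oxygens from Eq. (4) gives

$$\delta x_{\rm NBO}=0.1-0.0375\,u_i,\qquad\delta x_{\rm BO}=-0.04\,u_i+0.01\,u_j, \tag{15}$$

$$(0.30+0.0025\,n)\,u_i=0.1\,(4-n)+0.01\sum_ju_j , \tag{16}$$

where $i$ is a Q$_n$ silicon and $j$ denotes its $n$ neighbours. Writing Eq. (16) at the maximum of $u$ over the silicons with $n\ge1$ shows that $0\le u_j\le1.026$. Substituting this in Eqs. (16), (15) and (2) gives Table I.

**TABLE I.** Intervals containing every Si charge and every Si–O length, for all networks and compositions.

| Species | Electrons gained by Si | Si–NBO (Å) | Si–BO (Å) |
|---|---|---|---|
| Q₄ | 0 – 0.020 | – | 1.632 – 1.645 |
| Q₃ | 0.048 – 0.064 | 1.582 – 1.585 | 1.642 – 1.654 |
| Q₂ | 0.098 – 0.109 | 1.589 – 1.592 | 1.652 – 1.664 |
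| Q₁ | 0.148 – 0.154 | 1.597 – 1.598 | 1.663 – 1.675 |
| Q₀ | 0.200 | 1.605 | – |

The charge intervals are disjoint, so the species are ordered atom by atom. Their widths do not exceed 0.02, in line with the weak composition dependence found in Ref. [5]. The step of about 0.05 per NBO may be compared with the Q₄–Q₃ differences of 0.040 and 0.058 in Ref. [1].

For the mean lengths, let $y$ be the number of NBO per Si. Summing Eq. (16) over the network and using Eq. (15) gives

$$\langle\delta x_{\rm BO}\rangle=-\frac{8y}{9(4-y)}\left(\langle\delta x_{\rm NBO}\rangle-0.05\right).$$

Consider any network of Q₂, Q₃ and Q₄ units with $1/2\le y\le1$, that is from NS4 to the disilicate NS2. Then $\langle\delta x_{\rm NBO}\rangle$ lies between 0.072 and 0.088, and $-\langle\delta x_{\rm BO}\rangle$ between 0.0027 and 0.0113. The convex function $d(x)$ lies above its tangents and below its chord on $0.371\le x\le0.411$. This places the mean Si–BO length between 1.642 and 1.650 Å, and therefore

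$$0.050\ \text{Å}\le\langle d_{\rm Si-BO}\rangle-\langle d_{\rm Si-NBO}\rangle\le0.068\ \text{Å}.$$

Reference [4] gives 0.061, 0.057 and 0.062 Å for NS4, NS3 and NS2, and Ref. [1] gives 0.07 Å. Along the same series, the Si–NBO length of Ref. [4] grows from 1.574 to 1.581 and 1.587 Å, in the direction required by Result 1(b). No parameter was adjusted to these lengths. The closeness of the agreement is nevertheless partly fortuitous, since $m=4$ gives only about half of the usual Si–O force constant.

For the gap, we have here $E_b^+=(\epsilon_i+\epsilon_o)/2+B$. An NBO level rises by $2+u_i/4$, which lies between 2.08 and 2.34 eV. A BO level rises by $(u_i+u_j)/5$, so the antibonding levels of a Q₄ unit rise by less than 0.19 eV. Every NS4 network contains Q₄ units, and its gap is thus reduced by 1.89 to 2.34 eV. The values of Ref. [1] are 2.15 and 2.24 eV. This agreement largely reflects the choice of $C_{\rm O}$, and the absolute gap, which ignores band widths, is much too large.

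For the range, Eq. (10) gives $\gamma_0,\dots,\gamma_4=0.250,\ 0.444,\ 0.220,\ 0.442,\ 0.219$, and $x_b+x_{b'}\le0.8$ on every bridge. By Result 5, one Na₂O unit sends at most 0.2 electron into the network. At most 0.020 goes beyond the two tetrahedra involved, and at most 0.002 beyond their neighbours.

#### 2. Hirshfeld charges

One entry of Ref. [1] seems to contradict Result 1. There, the Q₄ silicons and the BO of NS4 are more *positive* than in silica, by about 0.05 and 0.02. These are Hirshfeld charges, which are known to depend on the reference atoms [17]. In the present case this dependence has a definite sign.

Let $\rho$ be the true density and $\rho_a^0$ the reference density of a network atom. Let $\rho^+$ be the total reference density built with Na⁺ cores, and $F$ the sum of the Na $3s$ densities. Passing from Na⁺ to neutral Na references, with frozen cores and at fixed $\rho$, changes the charge of every Si and O by

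$$\Delta q_a=\int\rho\,\rho_a^0\left(\frac1{\rho^+}-\frac1{\rho^++F}\right)d^3r>0 .$$

This shift is absent in silica, and its sum over the network equals the total decrease of the Na charges.

Reference [1] uses free-atom references and finds Na charges of 0.08. If we take the Bader value 0.83 [3] as an estimate of the charge with ionic references, the shift averages about 0.1 per network atom. This is only an estimate, and the shift should be smaller on atoms far from sodium. It does indicate that the comparison with silica in Ref. [1] cannot fix the sign of the physical charge transfer.

## IV. CONCLUSION

In a self-consistent bond-orbital model, the splitting of the Si–O lengths, the lowering of the gap and the non-localized action of sodium hold on every connected network containing both kinds of oxygen. The theory also gives information that sample averages do not contain. The charge transfer has the same sign on every connected atom, its range has an optimal bound, the bond changes alternate from shell to shell, and broken bridges never attract each other. The sign of the transfer survives weak hopping between bonds, uniformly in the size of the network.

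The model omits long-range electric fields, and it makes no prediction for the Na–O distances or the Si–O–Si angles. Its main prediction can be tested from first principles by inserting one Na₂O unit in a large sample and summing the charge changes shell by shell, with ionic Na references. The through-bond contribution should be a gain of electrons, which for the parameters of Sec. III C falls by a factor of about ten or more from one tetrahedron to the next.
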